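\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz}
\usetikzlibrary{calc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\bbp}{\mathbb{P}}

\begin{document}

\title[Maximal rigid modules by sliding chords]{A short proof of the classification of maximal rigid modules over a gentle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chang's theorem that the maximal rigid modules over a gentle algebra correspond bijectively to the equivalence classes of admissible $5$-partial triangulations of its surface. An admissible arc system divides the arcs of the coordinate into chords, and sliding the ends of a chord along the system always yields a compatible arc. For a maximal system this forces every chord to cut off an ear, which determines both the topology and the size of each face. The proof covers all gentle algebras, including those of infinite global dimension, and the formula for the rank follows.
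\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

A module $M$ is rigid if $\Ext^1(M,M)=0$. Over a gentle algebra this condition can be read off a surface. By \cite{BC21,OPS18,PPP19}, a gentle algebra $A$ is encoded by a marked surface $(\cals,\calm)$ with a system of arcs $\Delta^*$, its coordinate. String modules are represented by zigzag arcs \cite{BC21,C25a}, and their first extensions by intersections of weight one \cite{C25a}. So rigid modules are the same as \emph{admissible arc systems}, that is, sets of non-crossing simple zigzag arcs with no angle of weight one.

It is less clear what the maximal systems look like. Barnard, Coelho Sim\~oes, Gunawan and Schiffler showed that maximal \emph{almost} rigid modules correspond to permissible triangulations \cite{BCGS24}. For rigid modules, Chang found that the answer is given by \emph{$5$-partial triangulations}, whose faces are polygons with at most five edges \cite[Theorem 2.17]{C25b}. Our purpose is to give a simpler proof of this result.

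\begin{theorem}[Theorem \ref{thm:main}]
Let $A$ be the gentle algebra of $(\cals,\calm,\Delta^*)$. Each equivalence class of admissible $5$-partial triangulations has a greatest element. Taking the direct sum of the modules of its arcs is a bijection from the set of these classes to the set of maximal rigid $A$-modules.
\end{theorem}

If the quiver of $A$ has no loops, all the polygons are unpunctured, as in \cite{C25b}. Each loop contributes one punctured monogon. This face is missing from the list in \cite[Corollary 2.15]{C25b}, and it must be allowed for the theorem to hold, see Remark \ref{rem:loop}. It does not affect the rank formula \cite[Theorem 2.19]{C25b}, which we also recover.

\begin{theorem}[Theorem \ref{thm:rank}]
If $A$ has rank $n$, then a maximal rigid module whose arcs cut out $f_4$ internal $4$-gons and $f_5$ internal $5$-gons has rank $n+f_4+f_5$.
\end{theorem}

The only earlier proof known to us is the one in \cite{C25b}. It uses the reduction of \cite{C24}, which puts a new coordinate on a cut surface, and shows that admissibility is compatible with this reduction. It then completes an arc system to a partial triangulation by repeated flips, and excludes large external and internal polygons by two separate case analyses on disks. Internal triangles are excluded by means of the derived category.

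We keep the coordinate fixed and use a single construction. An admissible system $\calp$ divides the arcs of $\Delta^*$ into \emph{chords}. Sliding both ends of a chord along the boundary of its face gives an arc which is always compatible with $\calp$. If $\calp$ is maximal, this arc is already in $\calp$, so the chord cuts off an \emph{ear} (Lemma \ref{lem:ear}). Each face is therefore one central piece with ears attached, and if there were too many ears, a diagonal to one of them could be added (Proposition \ref{prop:faces}). No reduction theorem, completion procedure or induction is needed. The only input from representation theory is the description of modules and extensions in Proposition \ref{prop:model}.

The sliding has several precedents. For $\calp=\emptyset$ it is the rotation of $\Delta^*$ which gives the injective modules \cite{C25a}. Rotated arcs of a cut surface are used in \cite[Lemmas 2.10 and 2.13]{C25b}, and our rule for sliding past certain corners amounts to one flip in the sense of that paper. Splicing two strings at a common vertex is familiar from non-kissing complexes \cite{PPP21}, and the idea of modifying the injectives to make them compatible with a given module is dual to Bongartz's completion \cite{B81}. What is new here is to apply the sliding to every chord and to read off the faces from the ears. The elementary steps, Proposition \ref{prop:rigid}, Lemma \ref{lem:closure} and Theorem \ref{thm:rank}, follow the lines of \cite{C25b} and are proved in full. The applications to higher Auslander-Reiten theory in \cite{C25b} are not revisited.

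\section{Preliminaries}

Algebras are non-zero, connected and finite-dimensional over an algebraically closed field $k$; disconnected algebras are treated one block at a time. Modules are finite-dimensional, and rigid modules are taken basic and up to isomorphism. A rigid module $M$ is \emph{maximal} if $\Ext^1(M\oplus X,M\oplus X)=0$ implies $X\in\add M$. The \emph{rank} of $M$ is the number of its indecomposable summands.

\subsection{Coordinated-marked surfaces and gates}

We use the terminology of \cite{C25b} for surfaces.

\begin{definition}
A \emph{coordinated-marked surface} $(\cals,\calm,\Delta^*)$ consists of
\begin{enumerate}[\rm(1)]
\item a compact connected oriented surface $\cals$ with non-empty boundary;
\item a finite set $\calm$ of $\circ$-points and $\bullet$-points, such that both kinds occur and alternate on each boundary component, and all interior points of $\calm$, called \emph{punctures}, are $\circ$-points;
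\item a set $\Delta^*$ of simple arcs between $\bullet$-points, with disjoint interiors, which divide $\cals$ into polygons with exactly one $\circ$-point each.
\end{enumerate}
\end{definition}

The associated quiver has a vertex for each arc of $\Delta^*$, and an arrow for each anticlockwise angle between consecutive arcs at a $\bullet$-point. The relations are the products of two successive angles of a polygon. The resulting algebra $A$ is gentle, and all gentle algebras are obtained in this way \cite{BC21,OPS18,PPP19}. Its rank is $n=|\Delta^*|$.

Boundaries are always oriented so that the surface lies on the left. The words \emph{before}, \emph{after} and \emph{forward} refer to this orientation.

\begin{definition}
Let $\bbp_p$ be the polygon of $\Delta^*$ containing the $\circ$-point $p$. Its sides along $\Delta^*$ are the \emph{gates} at $p$. We label them $(p,1),\dots,(p,d_p)$ clockwise. If $p$ is on the boundary, then $(p,1)$ begins at the $\bullet$-point before $p$, and $(p,d_p)$ ends at the $\bullet$-point after $p$. If $p$ is a puncture, the labels are read modulo $d_p$. The gates $(p,i)$ and $(p,i+1)$ are called \emph{adjacent}.
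\end{definition}

Thus each arc of $\Delta^*$ gives two gates, one on each side. A gate is adjacent to itself exactly when $p$ is a puncture with $d_p=1$. We call such a point a \emph{loop puncture}, since these punctures correspond to the loops of the quiver. A set of gates is \emph{independent} if none of its members is adjacent to itself or to another member.

\subsection{Zigzag arcs and extensions}

An \emph{arc} will now mean a non-contractible curve between $\circ$-points, up to homotopy relative to the marked points. A curve inside $\bbp_p$ is a \emph{radius} if it joins $p$ to a gate. It is a \emph{turn} if it joins two adjacent gates and cuts off a triangle at their common $\bullet$-vertex, with $p$ outside the triangle.

\begin{definition}
An arc is \emph{zigzag} if it can be drawn so that $\Delta^*$ divides it into a radius, a possibly empty sequence of turns, and another radius. The arc \emph{uses} the gates at which its two radii end.
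\end{definition}

We use the following standard consequences of the bigon criterion, see \cite[Section 1.2]{FM12}. A curve made of radii and turns as above is in minimal position with $\Delta^*$. In particular it is non-contractible, and its pieces depend only on its homotopy class. Finitely many arcs can be drawn simultaneously in minimal position with each other and with $\Delta^*$. Finally, two homotopic simple arcs with disjoint interiors bound an unpunctured bigon.

Let $\alpha$ and $\beta$ be zigzag arcs, possibly equal. An \emph{oriented intersection} from $\alpha$ to $\beta$ at a common endpoint $p$ is a clockwise angle in $\cals$ from an end of $\alpha$ to an end of $\beta$. At a puncture the angle may include full revolutions. Its \emph{weight} is the number of $\bullet$-vertices of $\bbp_p$ that it sweeps over. So weights are additive, and an angle of weight $w$ leads from a gate $(p,i)$ to the gate $(p,i+w)$. An interior crossing counts as two oriented intersections in opposite directions, of weights zero and one.

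\begin{proposition}\label{prop:model}
Let $A$ be the gentle algebra of $(\cals,\calm,\Delta^*)$.
\begin{enumerate}[\rm(1)]
\item \cite{BR87} Every indecomposable $A$-module is a string module or a band module, and band modules are not rigid.
\item \cite[Theorem 2]{BC21}, \cite[Theorem 2.8]{C25a} There is a bijection $\alpha\mapsto M_\alpha$ from zigzag arcs to string modules.
\item \cite[Theorem 2.30]{C25a} The space $\Ext^1(M_\alpha,M_\beta)$ has a basis indexed by the oriented intersections of weight one from $\alpha$ to $\beta$.
\end{enumerate}
\end{proposition}

\section{Maximal rigid modules via chords and ears}

In this section we first describe how $\Delta^*$ subdivides the faces of an arc system. We then introduce the sliding and deduce the two theorems.

\subsection{Admissible arc systems and their cells}

An \emph{arc system} $\calp$ is a set of simple zigzag arcs without interior crossings. Its \emph{faces} are the components of the surface obtained by cutting $\cals$ along $\calp$. The boundary of a face consists of \emph{edges}, which are copies of arcs of $\calp$ or boundary segments between consecutive marked points. A $\circ$-vertex on the boundary of a face is called a \emph{corner}; one $\circ$-point may give several corners. A puncture which is not an endpoint of an arc of $\calp$ remains a puncture of its face. A face is \emph{external} if it has a $\bullet$-point, and \emph{internal} otherwise.

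\begin{definition}[{cf.\ \cite[Section 2]{C25b}}]\label{def:pt}
An arc system is \emph{admissible} if it has no oriented intersection of weight one, or equivalently, if the set of gates that it uses is independent.

It is a \emph{$5$-partial triangulation} if every face is a polygon with at most five edges and at most one $\bullet$-point. Here a polygon is an unpunctured disk, or a monogon whose only puncture is a loop puncture.

\emph{Equivalence} of admissible $5$-partial triangulations is generated by the following move between them: add the diagonal of an external $5$-gon which divides it into an external triangle and an internal $4$-gon.
\end{definition}

\begin{remark}\label{rem:loop}
The punctured monogon cannot be omitted. The surface of $A=k[x]/(x^2)$ is a once-punctured disk. The only maximal rigid module is $A$, and its arc encloses the puncture. The only other zigzag arc gives the simple module, which is not rigid.

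Nor can arbitrary punctured polygons be allowed. The oriented $2$-cycle with radical square zero has two maximal rigid modules, $A\oplus S_1$ and $A\oplus S_2$. The arcs of $A$ alone cut out a punctured bigon, and would form a further equivalence class.
\end{remark}

\begin{proposition}\label{prop:rigid}
The map $\calp\mapsto M_\calp=\bigoplus_{\gamma\in\calp}M_\gamma$ is a bijection from admissible arc systems to rigid modules, and it matches the maximal ones.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:model}(1) and (2), a rigid module is $M_\calp$ for a unique set $\calp$ of zigzag arcs. By part (3), $M_\calp$ is rigid exactly when $\calp$ has no interior crossing and no angle of weight one. Inclusions of arc systems correspond to direct summands.
\end{proof}

An arc system $\calp$ divides the arcs of $\Delta^*$ into segments, which we call \emph{chords}. We think of each $\bullet$-point as a short interval of the boundary, so that all ends of chords are distinct. The chords divide the faces into \emph{cells}. The \emph{degree} of a cell is the number of its sides which are chords.

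\begin{lemma}\label{lem:cells}
Every cell is a disk of one of the following kinds.
\begin{enumerate}[\rm(1)]
\item A cell of degree two with no $\circ$-point.
\item A cell of degree $d_p$ with no corner, which contains one puncture $p$. No gate at $p$ is used.
\item A \emph{sector}, which has no puncture and exactly one corner, at a point $p$ say. Its chords lie one on each gate of a run $(p,i),(p,i+1),\dots,(p,j)$.
\end{enumerate}
In a sector, the edge before the corner is an arc using $(p,i)$, or else it is a boundary segment and $i=1$. The edge after the corner is an arc using $(p,j)$, or else it is a boundary segment and $j=d_p$. Apart from the gates of these arcs, the gates of the run are unused.
\end{lemma}
\begin{proof}
The arcs of $\calp$ meet $\bbp_p$ in non-crossing turns and radii. The turns around one $\bullet$-vertex cut off a triangle and a stack of quadrilaterals, all of kind (1). What remains is a polygon containing $p$, with one side on each gate. It is of kind (2) if $p$ is a puncture with no radius. Otherwise the radii divide it into sectors as described.
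\end{proof}

The \emph{dual graph} of a face has the cells as vertices and the chords as edges. It is a tree if and only if the face is a disk, possibly with punctures.

\begin{lemma}\label{lem:triangle}
No face of an admissible arc system is an unpunctured internal triangle.
\end{lemma}
\begin{proof}
Let $w_1,w_2,w_3\geqslant0$ be the weights of the corners of such a face. Its three sectors have degrees $w_i+1$, and its other cells have degree two. In a finite tree the sum of $\deg-2$ over all vertices is $-2$. Hence $w_1+w_2+w_3=1$, and some $w_i$ equals one.
\end{proof}

\subsection{Sliding chords}

In this subsection $\calp$ is an admissible arc system and $F$ is one of its faces.

\begin{definition}
A gate is \emph{safe} if it is used by $\calp$, or if it is the first gate $(p,1)$ of a boundary point $p$ and $\calp$ does not use $(p,2)$.

Every corner of $F$ is called a \emph{stop}, except for those which come after a boundary segment and before an arc leaving through the second gate $(p,2)$.

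Let $x$ be an end of a chord $s$ in $F$. The \emph{tail} at $x$ is the curve which starts on $s$ near $x$, runs forward alongside $\partial F$, and ends at the first stop.
\end{definition}

The safe gates form an independent set, because at a boundary point the only possible neighbor of $(p,1)$ is $(p,2)$. Tails exist, because a corner which is not a stop is followed by an arc, and the corner at the end of an arc is a stop.

\begin{lemma}\label{lem:tail}
A tail consists of a possibly empty sequence of turns, followed by a radius from a safe gate.
\end{lemma}
\begin{proof}
Consider the pieces into which $\Delta^*$ divides the tail, and first those other than the last. A piece which passes no corner runs parallel to a turn of an arc of $\calp$, or goes around a $\bullet$-point from one chord to the next. A piece which passes a corner goes from $(p,1)$ to $(p,2)$ in an unpunctured polygon $\bbp_p$, since this corner is not a stop. All these pieces are turns.

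The last piece is a radius, which enters the sector of the stop through the first gate of its run. If the edge before the stop is an arc, this gate is used. Otherwise it is the gate $(p,1)$ of a boundary point. If $(p,2)$ were used, then $(p,1)$ would be unused, so the first arc at $p$ would leave through $(p,2)$ and the corner would not be a stop. Hence the gate is safe in both cases.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[>=stealth]
\draw[thick,->] (0,0)--(1,0); \draw[thick] (1,0)--(4,0);
\draw[thick,->] (4,2)--(3,2); \draw[thick] (3,2)--(0,2);
\draw[red,thick] (2,0)--(2,2);
\draw[blue,thick,rounded corners] (0,2)--(0.6,1.75)--(1.8,1.75)--(2.2,0.25)--(3.4,0.25)--(4,0);
\draw[thick,fill=white] (0,2) circle (0.07) (4,0) circle (0.07);
\node[red] at (2.25,1.5) {$s$};
\node[blue] at (3,0.6) {$s^+$};
\node at (0.7,0.9) {$F$};
\begin{scope}[shift={(8,1.1)}]
\coordinate (v0) at (-90:1.6); \coordinate (v1) at (-18:1.6);
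\coordinate (v2) at (54:1.6); \coordinate (v3) at (126:1.6);
\coordinate (v4) at (198:1.6);
\draw[thick] (v0)--(v1)--(v2)--(v3)--(v4)--cycle;
\draw[red,thick] ($(v1)!.4!(v0)$)--($(v1)!.4!(v2)$);
\draw[red,thick] ($(v2)!.4!(v1)$)--($(v2)!.4!(v3)$);
\draw[red,thick] ($(v3)!.4!(v2)$)--($(v3)!.4!(v4)$);
\draw[red,thick] ($(v4)!.4!(v3)$)--($(v4)!.4!(v0)$);
\foreach \t in {0,...,4} \draw[thick,fill=white] (v\t) circle (0.07);
\node at (0,0) {$C$};
\node at (0.35,-1.7) {$h$};
\end{scope}
\end{tikzpicture}
\caption{Left: sliding the ends of a chord $s$ to the next stops. Right: a face made of a cell $C$ and four ears.}\label{fig:slide}
\end{figure}

The next lemma is the key step.

\begin{lemma}\label{lem:ear}
Suppose that $\calp$ is maximal. Then every chord $s$ in $F$ cuts off an \emph{ear}, that is, an unpunctured disk which contains exactly one stop, where the edge after this stop is an arc.
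\end{lemma}
\begin{proof}
Slide both ends of $s$ forward along $\partial F$, by an isotopy, until each reaches its first stop. This gives a simple curve $s^+$ in $F$, see Figure \ref{fig:slide}. Up to homotopy, $s^+$ is the union of the two tails of $s$, joined at a point of $s$. Since $F$ is oriented, the two tails leave $s$ on opposite sides. So by Lemma \ref{lem:tail}, $s^+$ is a zigzag arc which uses only safe gates. Thus $\calp\cup\{s^+\}$ is admissible, and by maximality $s^+$ is homotopic to an arc of $\calp$.

The two curves bound an unpunctured bigon. No other arc of $\calp$ lies in it, as the arcs are non-contractible and pairwise non-homotopic. Hence $s^+$ cuts off from $F$ an unpunctured disk whose other side is a single edge. This edge is an arc, and it runs forward from a stop $a$ to a stop $b$, possibly with $a=b$. Now slide the ends back, which makes them pass no further stop. The end at $a$ moves to a point before $a$, and the end at $b$ moves into the interior of the edge. The disk becomes a disk cut off by $s$ whose only stop is $a$.
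\end{proof}

\subsection{The faces of a maximal system and the bijection}

\begin{proposition}\label{prop:faces}
A maximal admissible arc system $\calp$ is a $5$-partial triangulation.
\end{proposition}
\begin{proof}
Let $F$ be a face. By Lemma \ref{lem:ear} every chord separates $F$, so the dual graph is a tree and $F$ is a disk. Choose an ear for each chord, and direct the corresponding edge of the tree away from the ear. A finite directed tree has a sink $C$. If $r$ is the degree of the cell $C$, then $F$ is the union of $C$ and $r$ ears, one on each chord of $C$.

Suppose that $C$ has a corner or a puncture $h$. We claim:
\begin{itemize}
\item[$(*)$] if a chord of $C$ lies on an unused gate $g$, then $g$ is adjacent to itself or to a safe gate.
\end{itemize}
Indeed, go from $h$ across $C$ to this chord, and continue along the tail which runs inside its ear to the stop of the ear. By Lemma \ref{lem:tail} this is a simple zigzag arc in $F$ which uses $g$ and a safe gate. It is not in $\calp$, since $g$ is unused. If $(*)$ failed, it could be added to $\calp$.

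We now bound $r$, using Lemma \ref{lem:cells} for the gates of $C$.

Case I. The face $F$ has a $\bullet$-point $q$. The corner before $q$ is a stop followed by a boundary segment, so it lies in no ear and must be the corner of $C$. Hence $q$ is the only $\bullet$-point of $F$, and $F$ has no puncture. The run of $C$ ends with the last gate $(p,d_p)$, and only the first gate of the run can be safe. If $r\geqslant3$, then $(p,d_p)$ violates $(*)$. So $r\leqslant2$. The vertices of $F$ are $q$, the $r+1$ stops, and possibly one more corner directly after $q$. Thus there are at most five.

Case II. The face $F$ is internal and has a puncture $p$. Then $p$ lies in $C$, it is the only puncture, and no gate at $p$ is safe. By $(*)$ we get $r=d_p=1$. All corners of an internal face are stops, so $F$ is a monogon around a loop puncture.

Case III. The face $F$ is internal and unpunctured. If $C$ had no corner, then $r=2$ and $F$ would be a bigon, which is impossible. So $C$ is a sector, and $F$ has $r+1$ corners. In the run $(p,i),\dots,(p,i+r-1)$ of $C$, only the first and the last gate are safe. If $r\geqslant5$, then $(p,i+2)$ violates $(*)$. So $r+1\leqslant5$.
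\end{proof}

\begin{lemma}\label{lem:closure}
An admissible $5$-partial triangulation $\calp$ is contained in a unique maximal admissible arc system $\overline{\calp}$, and $\overline{\calp}$ is equivalent to $\calp$.
\end{lemma}
\begin{proof}
Call an arc $\gamma\notin\calp$ \emph{addable} if $\calp\cup\{\gamma\}$ is an admissible arc system. Such an arc lies in a face $F$. This face is not a punctured monogon, for there $\gamma$ would be homotopic to the edge or would use a gate adjacent to itself. So $\gamma$ is a diagonal of a $4$-gon or a $5$-gon, and one of the two resulting pieces is a triangle. By Lemma \ref{lem:triangle} this triangle is external. The other piece is then internal, so it is not a triangle. Therefore $F$ is an external $5$-gon, and adding $\gamma$ is the move of Definition \ref{def:pt}.

In particular, distinct addable arcs $\gamma$ and $\gamma'$ lie in distinct faces. They do not cross, and any angle between them is divided by an arc of $\calp$. If this angle had weight one, so would one of its two parts, and $\gamma$ or $\gamma'$ would not be addable. Hence the union $\overline{\calp}$ of $\calp$ and all addable arcs is admissible. It contains every admissible arc system which contains $\calp$, and it is reached from $\calp$ by a sequence of moves.
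\end{proof}

\begin{theorem}\label{thm:main}
The system $\overline{\calp}$ is the greatest element of the equivalence class $[\calp]$. The map $[\calp]\mapsto M_{\overline{\calp}}$ is a bijection from the equivalence classes of admissible $5$-partial triangulations of $(\cals,\calm,\Delta^*)$ to the maximal rigid $A$-modules.
\end{theorem}
\begin{proof}
If $\calp\subset\calp'$ differ by a move, then $\overline{\calp}=\overline{\calp'}$ by the uniqueness in Lemma \ref{lem:closure}. So $\overline{\calp}$ depends only on $[\calp]$. It belongs to this class and contains all its members. Thus each class contains exactly one maximal admissible arc system. By Proposition \ref{prop:faces}, every maximal admissible arc system belongs to some class. Now apply Proposition \ref{prop:rigid}.
\end{proof}

\subsection{The rank formula}

It remains to count the arcs, taking the punctured monogons into account.

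\begin{theorem}\label{thm:rank}
Let $\calp$ be a maximal admissible arc system with $f_4$ internal $4$-gons and $f_5$ internal $5$-gons. Then $M_\calp$ has rank $n+f_4+f_5$.
\end{theorem}
\begin{proof}
Let $m$ be the number of $\bullet$-points and $t$ the number of punctures. The coordinate $\Delta^*$ decomposes $\cals$ into $2m$ vertices, $n+2m$ edges and $m+t$ disks. So $\chi(\cals)=m+t-n$.

By Proposition \ref{prop:faces} and Lemma \ref{lem:triangle}, the faces of $\calp$ are $m$ external polygons, $f_4+f_5$ unpunctured internal polygons, and some number $u$ of punctured monogons. This decomposition has $2m+t-u$ vertices and $|\calp|+2m$ edges. So $\chi(\cals)=m+t+f_4+f_5-|\calp|$. Comparing the two values gives $|\calp|=n+f_4+f_5$.
\end{proof}

\end{document}
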